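\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\fD}{\mathfrak D}\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}\newcommand{\fW}{\mathfrak W}
\newcommand{\fm}{\mathfrak m}\newcommand{\hX}{\hat X}\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Proj}{Proj}
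\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\gr}{gr}
\let\ge\geqslant \let\le\leqslant

\begin{document}

\title{Necessary and sufficient conditions for the G2 property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected closed subset of a smooth projective variety is G2 precisely when the sections of one adjoint line bundle miss a vanishing order on some finite infinitesimal neighbourhood. We also give an equivalent numerical condition and a bound for the degree of the field extension. The results hold in every characteristic, and they contain the sufficient conditions of Hartshorne and Halic for subvarieties of smooth projective varieties.
\end{abstract}

\maketitle

\section*{Introduction}

Following Hironaka--Matsumura~\cite{HM}, a connected closed subset $Y$ of a smooth projective variety $X$ is called G2 if the field $K(\hX)$ of rational functions on the formal completion $\hX$ along $Y$ is finite over $K(X)$. Hartshorne~\cite{Har} proved this for local complete intersections (lci) with ample normal bundle. Weaker positivity assumptions were considered by B\u adescu--Schneider~\cite{BS} and, in the related setting of algebraicity criteria, by Bost~\cite{Bost} and Chen~\cite{Chen}. In characteristic zero, Halic~\cite[Corollary 2.6]{Hal} showed that an lci subscheme is G2 as soon as its normal bundle is $(\dim Y-1)$-ample, and deduced the formal principle.

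These conditions are only sufficient. In fact the normal bundle does not decide the G2 property, and there are G2 curves to which Halic's theorem does not apply even after thickening and blowing up (cf.~\ref{ex:curve}). Characterizations are known for special ambient spaces, such as projective spaces and abelian varieties~\cite{HM}. Speiser~\cite{Sp} relates the stronger property G3 to the cohomology of all coherent sheaves on $X\setminus Y$. We refer to~\cite{Bad} for a survey.

Here we characterize the G2 property for arbitrary $Y$. Let $\cI$ be the ideal of $Y$, let $Y_a$ be defined by $\cI^{a+1}$, let $A$ be very ample on $X$, and put
$$n:=\dim X,\qquad L:=\omega_X\otimes A^{n}.$$
An integer $b\ge0$ is a \emph{gap} at $y\in Y$ if, for some $a\ge b$, no section of $L$ over $Y_a$ has multiplicity exactly $b$ at $y$. An \emph{enlargement} of $\hX$ is a factorization $\hX\to\fW\to X$ through an $n$-dimensional formal scheme, together with an ideal of definition $\cJ$ whose zero scheme is finite over $X$ and of dimension less than $n$. It has \emph{level} $M$ if, for some $m\ge1$, the twisted conormal sheaf $\cJ/\cJ^2\otimes A^m$ is nef and $\cJ\cO_{\hX}\subset\cI^{Mm}\cO_{\hX}$.

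\begin{mainthm}[cf.~\ref{thm:main}]
Let $X$ be a smooth irreducible projective variety over an algebraically closed field of any characteristic, and $Y\subsetneq X$ a non-empty connected closed subset. The following are equivalent:
\begin{enumerate}[label={\rm(\roman*)},leftmargin=6ex]
\item $Y$ is G2 in $X$;
\item $H^0(\hX,L)$ is finite dimensional;
\item there is a gap at some point of $Y$;
\item the levels of the enlargements of $\hX$ are bounded.
\end{enumerate}
If $b$ is a gap, then $[K(\hX):K(X)]\le (b+1)^n/\deg_AX$.
\end{mainthm}

Halic's hypothesis gives $H^0(L\otimes\Sym^a\cN^\vee)=0$ for $a\gg0$, where $\cN$ is the normal bundle. It therefore implies (ii). Condition (iii) is a single linear-algebraic condition on a finite neighbourhood. It shows that the G2 property is finitely determined and survives reduction modulo almost all primes (cf.~\ref{cor:finite}). Condition (iv) says that the only obstruction is a sequence of enlargements whose conormal sheaves come arbitrarily close to being nef. The exponent $n$ in $L$ is optimal (cf.~\ref{ex:sharp}). We obtain no a priori bound for the order $a$ at which a gap becomes visible.

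In characteristic zero the proof imitates complex analysis, where one would pass to the envelope of holomorphy of a neighbourhood of $Y$ and use $L^2$-estimates there (compare~\cite{NR}). Enlargements replace the envelope. We construct them by combining Fujita approximation for semigroups~\cite{KK,LM} with Joseph's proof of Bernstein's inequality~\cite[Ch.~9]{Cou}. The $L^2$-estimates are replaced by the usual filtration by multiplier ideals. In positive characteristic we use the trace of Frobenius instead, in the manner of~\cite{MS}. Testing an asymptotic property by finitely many vanishings is in the spirit of Totaro~\cite{Tot}.

\section{Background material}

\begin{notation}\label{not}
The ground field $\kk$ is algebraically closed, and points are closed points. We keep $X,Y,A,L$ as above, with $\cI$ radical, and put $\delta:=\deg_AX$. The completion along a subscheme depends only on its support, so taking $Y$ reduced is no restriction.

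Since $\hX$ is regular and connected, $K(\hX)$ is a field (cf.~\cite[\S1]{HM}). Its elements have polar divisors, which are effective Cartier divisors on $\hX$. For $z\in Y$, it embeds into the fraction field of $\hat\cO_{X,z}$, and we denote by $\nu_z$ the $\fm_z$-adic valuation, or \emph{multiplicity}. For a section over $Y_a$, the multiplicity is the minimum of $a+1$ and the multiplicity of a local lift. We fix an arbitrary point $y\in Y$ and write $\nu:=\nu_y$.
\end{notation}

We use two standard facts.
\begin{enumerate}[leftmargin=7ex]
\item[(F1)] If a non-zero section of $A^d$ on a positive dimensional subvariety $V\subset X$ lies in $\fm_z^e$, then $e\le d\deg V$. This follows by cutting $V$ down to a curve through $z$.
\item[(F2)] A local section of $\cO_{\hX}$ with multiplicity at least $ne$ at all points of $Y$ lies in $\cI^e\cO_{\hX}$. This is the Zariski--Nagata theorem combined with the inclusion $\cI^{(ne)}\subset\cI^e$ of~\cite{ELS,HH}.
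\end{enumerate}

\subsection{Gaps and enlargements}

\begin{remark}\label{rk:gap}
(i) The spaces $H^0(Y_a,L)$ are finite dimensional. By the Mittag-Leffler property, $b$ is a gap at $y$ if and only if no element of $H^0(\hX,L)$ has multiplicity $b$ at $y$.

(ii) Gaps spread out. Indeed, the condition says that the maps from $H^0(Y_a,L)$ to $L/\fm_y^bL$ and to $L/\fm_y^{b+1}L$ have equal rank. Suppose it holds for the generic member of a family of data $(X,Y,A,y)$ over an integral noetherian base. By generic flatness and base change, it holds over a dense open subset.
\end{remark}

We need enlargements in slightly greater generality.

\begin{definition}
Let $\fU$ be a formal scheme over $X$. An \emph{enlargement} of $\fU$ consists of an $X$-morphism $\fU\to\fW$ and an ideal of definition $\cJ$ of $\fW$, where:
\begin{itemize}[leftmargin=5ex]
\item $\fW$ is a noetherian formal scheme whose local rings have dimension at most $n$;
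\item the scheme $Z$ defined by $\cJ$ is finite over $X$, and $\dim Z<n$.
\end{itemize}
It has \emph{level} $M\in\mathbb N$ if there is $m\ge1$ such that $\cO(1)\otimes A^m$ is nef on $\Proj\Sym(\cJ/\cJ^2)$ and $\cJ\cO_\fU\subset\cI^{Mm}\cO_\fU$.
\end{definition}

For instance, one obtains enlargements of $\hX$ by completing $X$ along proper closed subschemes containing $Y$. One may do the same on any finite cover of $X$ to which $\hX$ lifts.

\subsection{Orders of vanishing}

The first lemma is an inequality of Izumi type.

\begin{lemma}\label{lm:izumi}
Let $\mathcal L$ be a line bundle on $\hX$. There is a constant $C_1$ such that every section $g$ of $\mathcal L^d$, $d\ge1$, over $\hX$ or over some $Y_a$, satisfies
$$\nu_{z'}(g)+d\le C_1(\nu_z(g)+d),\qquad\forall z,z'\in Y.$$
\end{lemma}

\begin{proof}
We may assume $\dim Y>0$. Choose $c\ge1$ such that $\Omega_X|_Y$ and $\mathcal L|_Y$ are sub-bundles of direct sums of copies of $A^c$. Let $V$ be an irreducible component of $Y$, and $e$ the minimum of $\nu_z(g)$ for $z\in V$. Since $Y$ is connected, it suffices to prove
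$$\nu_z(g)-e\le c(e+d)\deg V,\qquad\forall z\in V.$$
The cases $e=\infty$ and $e=a+1$ are trivial. Otherwise the $e$-jet of $g$ is a non-zero section of $(\Sym^e\Omega_X\otimes\mathcal L^d)|_V$, and it lies in $\fm_z^{\nu_z(g)-e}$. One of its components is a non-zero section of $A^{c(e+d)}|_V$. Apply (F1).
\end{proof}

\begin{lemma}\label{lm:liouville}
If $H^0(\hX,L)$ is infinite dimensional, then $Y$ is not G2.
\end{lemma}

\begin{proof}
We form a Liouville series. Trivialize $L$ on an affine neighbourhood $U$ of $y$, and exhaust $\cO(U)[T]$ by finite dimensional subspaces $V_1\subset V_2\subset\cdots$. By assumption $H^0(\hX,\cI^aL)\neq0$ for all $a$. Choose inductively $0\neq\sigma_j\in H^0(\hX,\cI^{a_j}L)$ and put $\tau_j:=\sigma_1+\dots+\sigma_j$. Here $a_{j+1}$ is taken larger than $\nu(\sigma_j)$ and than all finite values of $\nu$ on the finite dimensional space $\{P(\tau_j)\mid P\in V_j\}$.

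The $\tau_j$ are distinct and converge to a section $\tau$. If $P\in V_j$ and $P(\tau)=0$, then $\nu(P(\tau_j))\ge a_{j+1}$, so $P(\tau_j)=0$. This holds for all large $j$, hence $P=0$. Thus $\tau$ is transcendental over $K(X)$.
\end{proof}

A formal rational function is not a priori a quotient of sections of an algebraic line bundle, so we must allow poles. For an effective Cartier divisor $\fD$ on $\hX$, put $\mu:=\nu(\fD)$ and
$$R_m:=H^0\big(\hX,A^m(m\fD)\big),\qquad R^\kappa_m:=\{g\in R_m\mid\nu(g)\ge\kappa m\}.$$
We regard elements of $R_m$ as meromorphic sections of $A^m$, so $R_m=R_m^{-\mu}$. Counting Taylor coefficients gives, for fixed $\kappa$,
\begin{equation}\label{eq:count}
\dim R_m/R^\kappa_m=O(m^n).
\end{equation}
We call $\fD$ \emph{large} if for every $\kappa$ there is $m\ge1$ with $R^\kappa_m\neq0$.

\begin{lemma}\label{lm:large}
If $Y$ is not G2, there is a large divisor. If $H^0(\hX,L)$ is infinite dimensional, the zero divisor is large.
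\end{lemma}

\begin{proof}
Suppose $f\in K(\hX)$ is transcendental over $K(X)$, and let $\fD$ be its polar divisor. Then $R_m$ contains $\bigoplus_{i\le m}H^0(X,A^m)f^i$, so $\fD$ is large by \eqref{eq:count}.

Suppose $K(\hX)$ is algebraic over $K(X)$, and take $\fD=0$. After multiplication by a non-zero algebraic section of a power of $A$, any $f\in K(\hX)$ becomes integral over $\cO_{\hX}$, hence regular. So for each integer $d\le[K(\hX):K(X)]$ there is $m_0$ with
\begin{equation}\label{eq:degree}
h^0(\hX,A^m)\ge d\cdot h^0(X,A^{m-m_0}),\qquad\forall m\ge m_0.
\end{equation}
If the degree is infinite, \eqref{eq:count} shows that $\fD=0$ is large. For the last assertion, embed $L$ into a power of $A$.
\end{proof}

\begin{lemma}\label{lm:phi}
Let $\fD$ be an effective Cartier divisor on $\hX$ and $C\ge1$ an integer. For $k\gg0$, there is a non-zero $\varphi\in H^0(X,A^k)$ lying in the ideal $\cO(-\fD)+\cI^{Ck}\cO_{\hX}$.
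\end{lemma}

\begin{proof}
The projective scheme $P:=\Proj\big((\gr_\cI\cO_\fD)[T]\big)$ has dimension at most $n-1$. For $k\gg0$,
$$h^0(A^k\otimes\cO_\fD/\cI^{Ck})\le\sum_{i\le Ck}h^0(A^k\otimes\gr^i_\cI\cO_\fD)=h^0\big(P,(\cO_P(C)\otimes A)^k\big)=O(k^{n-1}).$$
This is eventually less than $h^0(X,A^k)$.
\end{proof}

\section{Construction of enlargements}

\begin{proposition}\label{prop:hull}
Let $\fD$ be a large divisor. Let $\rho:X'\to X$ be a projective birational morphism with $X'$ smooth, and $\fU$ an open subset of the completion of $X'$ along $\rho^{-1}(Y)$. Assume that $\cI^N\cO_\fU\subset\cO(-\fD)\cO_\fU$ for some $N$. Then $\fU$ has enlargements of every level.
\end{proposition}

When $\fD=0$, this applies to $\fU=\hX$. The enlargement will come from a filtration of a ring of formal rational functions whose graded ring is finitely generated.

\subsection{A division property}

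Replacing $A$ by a power preserves both the assumption and the conclusion of~\ref{prop:hull}. So in this section we assume that $X$ is covered by finitely many \emph{charts} $\{h\neq0\}$, with $h\in H^0(X,A)$ and $h(y)\neq0$, each carrying \'etale coordinates $x_1,\dots,x_n$. When working on a chart, we identify $R_m$ with $h^{-m}R_m\subset K(\hX)$. Then $R_m\subset R_{m+1}$.

Let $\partial^{[\beta]}$ be the Hasse derivatives of the chart; in characteristic zero, $\partial^{[\beta]}=\partial^\beta/\beta!$. Let $B_i$ be the span of the operators $x^\alpha\partial^{[\beta]}$ with $|\alpha|+|\beta|\le i$. Then $B_iB_j\subset B_{i+j}$ and $\dim B_i=\binom{i+2n}{2n}$ for integers $i,j\ge0$. There is an integer $c\ge1$ such that, on every chart,
\begin{equation}\label{eq:B}
B_iR_m\subset R_{m+ci},\qquad \nu(Tg)\ge\nu(g)-i\quad\text{for }T\in B_i.
\end{equation}
Indeed, the Taylor map $f\mapsto\sum\partial^{[\beta]}f\cdot\xi^\beta$ is a ring homomorphism. The $x_j$ have poles, and their Jacobian has zeros, only along $h=0$. By the formal inverse function theorem, the Taylor map sends $\cO_{\hX}$ locally into $\cO_{\hX}[[\xi/h^{c-1}]]$ for some $c$. If $s$ is a local equation of $\fD$, it therefore sends $(sh)^{-m}\cO_{\hX}$ into $(sh)^{-m}\cO_{\hX}[[\xi/(sh^c)]]$. We increase $c$ so that $x_j\in R_c$. The estimate for $\nu$ is clear on $\hat\cO_{X,y}$, and it passes to fractions by multiplicativity of the Taylor map.

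For a subspace $V\subset R_m$, let $V^k\subset R_{km}$ be the span of the $k$-fold products. The next statement is a truncated form of Fujita approximation (cf.~\cite{KK,LM}).

\begin{lemma}\label{lm:fujita}
Let $\kappa<\kappa'$ and $\epsilon>0$. There are $m\ge1$ and a finite dimensional $V\subset R^\kappa_m$ such that $V^k+R^{\kappa'}_{km}$ has codimension at most $\epsilon(km)^n$ in $R^\kappa_{km}$, for $k\gg0$.
\end{lemma}

\begin{proof}
Choose $h_0,\dots,h_n\in H^0(X,A)$ such that $h_0(y)\ne0$ and the $h_i/h_0$, $i\ge1$, are local parameters at $y$. The exponent of the lowest monomial in the graded lexicographic order defines a valuation $v:K(\hX)^*\to\mathbb Z^n$ with one-dimensional leaves. The sum $|v|$ of its coordinates is $\nu$. Consider the semigroup
$$\Gamma:=\{(v(g),m)\mid 0\neq g\in R^\kappa_m,\ m\ge1\}.$$
It generates the group $\mathbb Z^{n+1}$: take $0\ne g\in R_m^{2|\kappa|}$ and use $g,gh_0,\dots,gh_n$.

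Let $\Delta$ be the set of $\alpha\in\mathbb R^n$ such that $|\alpha|\le\kappa'$ and $(\alpha,1)$ lies in the closed convex cone spanned by $\Gamma$. It is convex, and it is compact because all coordinates are at least $-\mu$. If its volume is zero, take $V=0$. Otherwise choose a rational polytope $\Pi$ in its interior with $\mathrm{vol}(\Delta\setminus\Pi)<\epsilon$.

By the approximation theorem~\cite[Theorem 1.6]{KK}, for $m\gg0$ all lattice points of $m\Pi\times\{m\}$ belong to $\Gamma$. Take $m$ also so divisible that $m\Pi$ is a normal lattice polytope. Let $V$ be spanned by sections realizing its lattice points. Then $V^k$ realizes all lattice points of $km\Pi$. The codimension in question is therefore at most the number of lattice points of $km(\Delta\setminus\Pi)$.
\end{proof}

The following is Joseph's argument for Bernstein's inequality, applied to a subspace in place of a submodule.

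\begin{lemma}\label{lm:joseph}
Let $g\in K(\hX)$, let $W\subset K(\hX)$ be a $\kk$-subspace, and put $d:=\dim(B_{2i}g+W)/W$. If $d^2<\dim B_i$, then $g\in B_{2i}W$.
\end{lemma}

\begin{proof}
The target of the natural map
$$B_i\to\mathrm{Hom}\big((B_ig+W)/W,\ (B_{2i}g+B_iW)/B_iW\big)$$
has dimension at most $d^2$. So some $0\neq T\in B_i$ satisfies $TB_ig\subset B_iW$. It suffices to show that $1$ lies in the span $B_iTB_i$.

Write $T=\sum P_\beta(x)\partial^{[\beta]}$, and choose $\beta$ of maximal length with $P_\beta\neq0$. Taking $|\beta|$ commutators with the $x_j$ turns $T$ into $P_\beta$. Let $x^\alpha$ be a monomial of top degree in $P_\beta$. The operator $\sum_{\gamma\le\alpha}(-1)^{|\gamma|}\partial^{[\alpha-\gamma]}\circ P_\beta\circ\partial^{[\gamma]}$ is multiplication by the non-zero constant $\partial^{[\alpha]}(P_\beta)$. Since $|\alpha|+|\beta|\le i$, the claim follows.
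\end{proof}

\begin{lemma}\label{lm:division}
Let $\kappa\ge1$ and $0<\eta\le1/c$. There are $m,m'\ge1$ and finite dimensional subspaces $V\subset R^\kappa_m$, $V'\subset R_{m'}$ such that, on every chart and for $\ell\gg0$,
$$R^{4\kappa}_\ell\subset B_{\eta\ell}V^{\lceil2\ell/m\rceil}+R^{4\kappa}_{4\ell},\qquad
R_\ell\subset B_{\eta\ell}(V')^{\lceil2\ell/m'\rceil}+R^{4\kappa}_{4\ell}.$$
\end{lemma}

\begin{proof}
Put $i:=\lfloor\eta\ell/2\rfloor$, and choose $\epsilon>0$ such that $(\epsilon(3\ell)^n)^2<\dim B_i$ for $\ell\gg0$. Let $m,V$ be given by~\ref{lm:fujita} with $\kappa'=9\kappa$. For $k:=\lceil2\ell/m\rceil$ and $\ell\gg0$, we have $2\ell\le km\le3\ell$.

If $g\in R^{4\kappa}_\ell$, then $B_{2i}g\subset R^\kappa_{km}$ by \eqref{eq:B}. Hence~\ref{lm:joseph} applies with $W=V^k+R^{9\kappa}_{km}$. Moreover $B_{2i}R^{9\kappa}_{km}\subset R^{4\kappa}_{4\ell}$, again by \eqref{eq:B}. This proves the first inclusion. The second is proved in the same way, applying~\ref{lm:fujita} to the pair $-\mu<9\kappa$.
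\end{proof}

\subsection{Proof of Proposition~\ref{prop:hull}}

Let $M_0\ge1$ be the required level. Let $C_1$ be the constant of~\ref{lm:izumi} for $A(\fD)$, and $\theta:=1/(nC_1)$. Choose an integer $M$ with $\theta M\ge M_0+N+2$, and put
$$\kappa:=M+1,\qquad C:=3(M+\mu)+1,\qquad e:=Cc+1,\qquad\eta:=1/(2e).$$
Let $V\subset R_m^\kappa$ and $V'\subset R_{m'}$ be given by~\ref{lm:division}.

\smallskip\noindent\textit{Step 1: a filtration.}
We declare the following sections $g\in R_d$ to be \emph{generators}, of degree $d$ and weight $w$. The derivatives are taken on all charts, and $\ell\ge1$.
$$\begin{array}{c|l|l|l}
&\text{section }g&\text{degree }d&\text{weight }w\\\hline
\text{(a)}&g\in R_\ell&\ell&-C\ell\\
\text{(b)}&g\in R^{4\kappa}_\ell&\ell&\ell\\
\text{(c)}&g\in\partial^{[\beta]}V&m+c|\beta|&m-e|\beta|\\
\text{(d)}&g\in\partial^{[\beta]}V'&m'+c|\beta|&-(M+\mu)m'-e|\beta|
\end{array}$$
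A \emph{monomial} is a product of generators; degrees and weights are added. By \eqref{eq:B} and $e\ge Mc+1$, every generator, hence every monomial, satisfies
\begin{equation}\label{eq:weight}
\nu(g)\ge Md+w.
\end{equation}
An element $g\in R_d$ defines a map from $A^{-d}$ to the constant sheaf $K(\hX)$ on $X$. Denote its image by $\langle g\rangle$. For $j\in\mathbb Z$, let $\cF^j$ be the sum of the $\langle g\rangle$ over all monomials of weight at least $j$. The empty monomial $1$ has weight zero. The $\cF^j$ are quasi-coherent $\cO_X$-modules, and $\cF^i\cF^j\subset\cF^{i+j}$. Since all charts contain $y$, \eqref{eq:weight} gives $\bigcap_j\cF^j=0$. Since $\fD$ is large, $\cF^1\neq0$.

\smallskip\noindent\textit{Step 2: the $\cO_X$-algebra $\gr\cF=\bigoplus_j\cF^j/\cF^{j+1}$ is finitely generated.}
Call a generator \emph{redundant} if $\langle g\rangle\subset\cF^{w+1}$. This can be checked on the charts. By~\ref{lm:division} and the Leibniz rule, for $\ell\gg0$:
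\begin{itemize}[leftmargin=5ex]
\item a generator of type (a) is a combination of monomials of weight at least $-3(M+\mu)\ell-\ell/2>-C\ell$;
\item a generator of type (b) is a combination of monomials of weight at least $2\ell-\ell/2>\ell$.
\end{itemize}
So these generators are redundant. A generator of type (c) or (d) is also one of type (a). Since $e>Cc$, the latter weight is the larger one for $|\beta|\gg0$, so these are redundant too.

Only finitely many vector spaces of generators remain, and all have $w\le d$. In each of them, the elements with $\nu(g)\ge4\kappa(d+1)$ form a subspace of finite codimension. They belong to $R^{4\kappa}_{d+1}$ on each chart, so they are redundant. Hence $\gr\cF$ is generated by the classes of finitely many non-zero generators.

By Gordan's lemma, the monomials of non-negative weight in these finitely many generators form a finitely generated monoid. Let $P_1,\dots,P_r$ generate it, with degrees $m_i\ge1$, and let $u\ge1$ bound their weights. Then the $P_i$ generate $\bigoplus_{j\ge0}\cF^j/\cF^{j+1}$. We have $r\ge1$ by the end of Step~1.

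\smallskip\noindent\textit{Step 3: the formal scheme.}
Let $\mathcal P:=\Sym(\bigoplus_iA^{-m_i})$, locally $\cO_X[T_1,\dots,T_r]$, and $\mathfrak t:=(T_1,\dots,T_r)$. Map $\mathcal P\to\cF^0$ by $T_i\mapsto P_i$, and let $\mathcal K_j$ be the preimage of $\cF^j$. A monomial in the $P_i$ of weight $j\ge u\ell$ has at least $\ell$ factors. Therefore $\mathcal K_j\subset\mathfrak t^\ell+\mathcal K_{j+1}$ for such $j$, and the ideal
$$\mathfrak a_\ell:=\mathfrak t^\ell+\mathcal K_j$$
is independent of $j\ge u\ell$. In particular $\mathfrak a_\ell=\mathfrak a_{\ell+1}+\mathfrak t^\ell$. So $\fW:=\varinjlim\Spec(\mathcal P/\mathfrak a_\ell)$ is a closed formal subscheme of the completion of $\Spec\mathcal P$ along its zero section. It is noetherian, and its subschemes of definition are finite over $X$.

Let $z$ be a point of $\fW$, lying over some chart. The ring $\cO_{\fW,z}/\fm_z^\ell$ is spanned by the polynomials of degree less than $\ell$ in $x_1,\dots,x_n,T_1,\dots,T_r$. Substituting $T_i=P_i$ maps these polynomials into $R_{u'\ell}$, for a constant $u'\ge u$. Those which land in $R^{4\kappa}_{u'\ell}$ belong to $\mathcal K_{u'\ell}\subset\mathfrak a_\ell$, because of the generators (b). By \eqref{eq:count}, the length of $\cO_{\fW,z}/\fm_z^\ell$ is $O(\ell^n)$. Hence $\dim\cO_{\fW,z}\le n$.

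\smallskip\noindent\textit{Step 4: the morphism $\fU\to\fW$.}
Let $g$ be a monomial of degree $d\ge1$ and weight $w\ge0$. By \eqref{eq:weight}, \ref{lm:izumi} and (F2), it lies in $\cI^{\lceil\theta(Md+w)\rceil-2d}A^d(d\fD)$. On $\fU$, a local equation of $\fD$ divides $\cI^N$. So there $g$ is a regular section of $A^d$, and it lies in $\cI^{M_0d+\lceil\theta w\rceil}A^d$.

Consequently, the $P_i$ define a homomorphism from $\mathcal P$ to $\cO_\fU$ which sends $\mathfrak a_\ell$ into $\cI^\ell\cO_\fU$. This is an $X$-morphism $\fU\to\fW$. Put $\bar m:=m_1\cdots m_r$ and $\cJ:=(T_i^{\bar m/m_i})_i$. Then $\cJ$ is an ideal of definition, $\cJ\otimes A^{\bar m}$ is globally generated, and $\cJ\cO_\fU\subset\cI^{M_0\bar m}\cO_\fU$.

Finally, $P_1\neq0$ is a non-zero-divisor on $\fU$. So we may divide $\cO_\fW$ by its $\cJ$-power torsion and keep the morphism. After this, the zero scheme of $\cJ$ has dimension less than $n$. We have obtained an enlargement of level $M_0$.\qed

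\section{Adjoint sections and the G2 property}

We prove the following statement, separately in each characteristic.

\begin{proposition}\label{prop:nogap}
Suppose there is a large divisor on $\hX$, or $\hX$ has enlargements of every level. Then there is no gap at $y$.
\end{proposition}

\subsection{Characteristic zero}

In the next lemma, the divisor $Q$ compensates for the part of the formal neighbourhood which does not map to the enlargement.

\begin{lemma}\label{lm:nadel}
Assume $\operatorname{char}\kk=0$, and let $b\ge0$, $a\ge b+n$. Let $\rho:X'\to X$ be a projective log resolution of $\cI\fm_y$, with $\cI\cO_{X'}=\cO(-E)$. Let $\fU$ be an open subset of the completion of $X'$ along $E$. Let $Q$ be an effective $\mathbb Q$-divisor on $X$ such that
$$\tfrac12A-Q\text{ is nef},\qquad\nu(Q)<1,\qquad\rho^*Q\ge aE\ \text{ near each point of }E\setminus\fU.$$
If $\fU$ has an enlargement of level $4a$, then $L$ has a section over $Y_{a-n}$ of multiplicity $b$ at $y$.
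\end{lemma}

\begin{proof}
Write $\fm_y\cO_{X'}=\cO(-G)$, and let $E_0\subset E$ be the prime divisor corresponding to $\nu$. It meets $\fU$, because $\nu(Q)<1$. The bundle $A-G$ is globally generated. On $E_0$ it is the pull-back of $\cO(1)$ by a birational morphism to $\PP^{n-1}$. Let $\fW,\cJ,m$ be the data of the enlargement. We omit pull-backs from the notation.

\smallskip\noindent\textit{Step 1: a regular model.}
The affine rings of $\fW$ are quotients of power series rings over polynomial rings, hence excellent. Write $X'$ as the blow-up of an ideal $\mathfrak k$. The morphism $\fU\to\fW$ lifts to the blow-up of $\mathfrak k\cO_\fW$. The lift is a morphism over $X'$, so it is surjective on completed local rings. The kernels are minimal primes, since $\dim\fW\le n$. Hence it lifts further to the normalization $\fW_1$ of this blow-up. The completed local rings of $\fW_1$ are domains of dimension at most $n$. Thus $\fU\to\fW_1$ induces isomorphisms on completed local rings. Since $\dim Z<n$, the ideal $\cJ$ is non-zero in them.

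We now use Temkin's theorem~\cite[\S1.1]{Tem}: a quasi-excellent formal scheme of characteristic zero, with finitely many Cartier divisors, becomes regular after a sequence of blow-ups, in such a way that these divisors and the exceptional ones have simple normal crossings support. Blow up $\cJ$ on $\fW_1$, and apply the theorem to the divisors given by $\cJ,\mathfrak k,G,Q$. Discard the components of dimension less than $n$, and call the result $\fV$. Its canonical bundle $\omega_\fV$ is the determinant of the sheaf of continuous differentials. Put $\fU':=\fU\times_{\fW_1}\fV$. Then $\fU'\to\fV$ induces isomorphisms on completed local rings, and $\pi:\fU'\to\fU$ is a composition of blow-ups.

Write $\cJ\cO_\fV=\cO(-mD)$, with $D$ a $\mathbb Q$-divisor. Its components $D_i$ are smooth projective varieties of dimension $n-1$. The class $A-D$ is nef on each of them, and $D\ge4aE$ on $\fU'$. The strict transform of $E_0\cap\fU$ determines a component $D_0$, birational to $E_0$. At its general point, $\fV\to X'$ is an isomorphism on completed local rings.

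The morphism $\fV\to\fW$ is composed of blow-ups and a finite map, and $A$ is ample on $Z$. So there is an arbitrarily small effective $\mathbb Q$-divisor $\Xi$, supported on our normal crossings divisor, such that $\frac14A-\Xi$ is ample on all $D_i$.

\smallskip\noindent\textit{Step 2: lifting a section from $D_0$.}
For $0\le\lambda\le\frac14$, put
$$\Delta_\lambda:=(n-1)G+Q+\Xi+\lambda D,\qquad\cM_\lambda:=\omega_\fV\otimes A^n(-\lfloor\Delta_\lambda\rfloor).$$
We have
\begin{equation}\label{eq:ample}
nA-\Delta_\lambda\equiv(n-1)(A-G)+\big[\lambda(A-D)+(\tfrac12A-Q)+(\tfrac14A-\Xi)+(\tfrac14-\lambda)A\big],
\end{equation}
and the bracket is ample on each $D_i$.

The sheaves $\cM_\lambda$ decrease, with finitely many jumps. After adding small general multiples of the $D_i$ to $\Xi$, each jump involves a single component $D_i$. By adjunction, the quotient at such a jump is
$$\cN_\lambda:=\cM_{\lambda-0}/\cM_\lambda\cong\omega_{D_i}\otimes A^n(-\lfloor\Delta_\lambda\rfloor)|_{D_i}.$$
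The fractional part of $\Delta_\lambda$ does not contain $D_i$, and it restricts to a divisor with simple normal crossings support. By \eqref{eq:ample} and the Kawamata--Viehweg theorem~\cite[9.1.18]{Laz},
\begin{equation}\label{eq:KV}
H^j\big(D_i,\cN_\lambda(-t(A-G))\big)=0,\qquad j>0,\quad t=0,\dots,n-1.
\end{equation}

For small $\Xi$, the coefficient of $D_0$ in $\Delta_0$ lies in $[n-1,n)$. Its coefficient in $D$ is at least $4a\ge4(b+1)$. So its coefficient in $\Delta_{\lambda_0}$ equals $b+n$ for some $\lambda_0\in(0,\frac14]$.

The polynomial $\chi(D_0,\cN_{\lambda_0}(-t(A-G)))$ has degree $n-1$ in $t$. It is therefore non-zero for some $t\in\{0,\dots,n-1\}$. By \eqref{eq:KV} and the global generation of $A-G$, the bundle $\cN_{\lambda_0}$ has a non-zero section. By \eqref{eq:KV} for the later jumps, $H^1(\cM_{\lambda_0}/\cM_{1/4})=0$. So the section lifts to
$$\sigma\in H^0(\fV,\cM_{\lambda_0-0}/\cM_{1/4}).$$
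As sections of $\omega_\fV\otimes A^n$, the local lifts of $\sigma$ have order exactly $b+n-1$ along $D_0$.

\smallskip\noindent\textit{Step 3: descent to $X$.}
On $\fU'$ we have $\lfloor\Delta_{1/4}\rfloor\ge aE$. So $\sigma$ induces a section of $\omega_{\fU'}\otimes A^n\otimes\cO_{aE}$. It vanishes wherever $Q\ge aE$, because $\Delta_\lambda\ge Q$.

Locally on $\fU$, the map $\pi$ is the completion of a projective birational morphism of regular excellent schemes. For such morphisms $R\pi_*\cO=\cO$ by~\cite{CR}, and dually $R\pi_*\omega=\omega$. Hence $\sigma$ descends to a section of $\omega_{X'}\otimes A^n\otimes\cO_{aE}$ over $\fU$. By the assumption on $Q$, it extends by zero to all of $aE$.

We have $\rho_*\omega_{X'}=\omega_X$. Local vanishing and Skoda's theorem~\cite[\S\S9.4, 9.6]{Laz} give
$$R^1\rho_*\omega_{X'}(-aE)=0,\qquad\rho_*\omega_{X'}(-aE)\subset\cI^{a-n+1}\omega_X.$$
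So we obtain a section of $L$ over $Y_{a-n}$. It has a local lift at $y$ whose pull-back to $\omega_{X'}\otimes A^n$ has order $b+n-1<a$ along $E_0$. The discrepancy of $E_0$ is $n-1$, so its multiplicity at $y$ is $b$.
\end{proof}

\begin{proof}[Proof of~\ref{prop:nogap} in characteristic zero]
Fix $b\ge0$ and any $a\ge b+n$. It suffices to verify the assumptions of~\ref{lm:nadel}. If $\hX$ has enlargements of every level, take $Q=0$ and let $\fU$ be the whole completion.

Let now $\fD$ be large. By~\ref{lm:phi}, there are $k$ and $0\neq\varphi\in H^0(X,A^k)$ lying in
$$\mathfrak b:=\cO(-\fD)+\cI^N\cO_{\hX},\qquad N:=2a\delta k.$$
Put $Q:=\operatorname{div}(\varphi)/(2\delta k)$. Then $\frac12A-Q$ is nef, and $\nu(Q)\le\frac12$ by (F1).

The ideal $\mathfrak b$ is open, so it comes from $X$. Let $X'$ be a log resolution of $\cI\fm_y\mathfrak b$. Let $\fU$ be the open set where the invertible ideal $\mathfrak b\cO$ is generated by an equation of $\fD$. By~\ref{prop:hull}, it has enlargements of every level. At the other points of $E$ we have $\mathfrak b\cO=\cO(-NE)$, hence $\rho^*Q\ge aE$.
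\end{proof}

\subsection{Positive characteristic}

Let $\operatorname{char}\kk=p>0$, and let $\cI$ be locally generated by $r_0$ elements.

\begin{lemma}\label{lm:frob}
Let $q$ be a power of $p$, and $a\ge b\ge0$. Let $g$ be a section of $A^d$ over $Y_{(a+r_0)q}$ with
$$bq+d<\nu(g)<(b+1)q.$$
Then $L$ has a section over $Y_a$ of multiplicity $b$ at $y$.
\end{lemma}

\begin{proof}
Take local parameters $x_i=h_i/h_0$ at $y$, with $h_i\in H^0(X,A)$ and $h_0(y)\neq0$. Let $x^\alpha$ be a monomial of lowest degree in $g$. Since $|\alpha|<(b+1)q$, there is $\gamma\in\mathbb N^n$ with $|\gamma|=b$ and $\gamma_i\ge\lfloor\alpha_i/q\rfloor$. Put $\beta_i:=q\gamma_i+q-1-\alpha_i\ge0$. The inequality $bq+d<|\alpha|$ means $d+|\beta|+n+1\le nq$.

Now $h_0^{n+1}dx$, where $dx=dx_1\wedge\dots\wedge dx_n$, is a global section of $\omega_X\otimes A^{n+1}$. So $h_0^{nq-d}x^\beta g\,dx$ is a section of $\omega_X\otimes A^{nq}$. It is defined modulo the Frobenius power $(\cI^{a+1})^{[q]}$, which contains $\cI^{(a+r_0)q}$.

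The trace of the iterated Frobenius maps it to a section of $L$ over $Y_a$. The trace sends $x^{q\gamma'+(q-1,\dots,q-1)}dx$ to $x^{\gamma'}dx$ and kills all other monomials. Hence the image contains $x^\gamma$ and no monomial of lower degree.
\end{proof}

\begin{proof}[Proof of~\ref{prop:nogap} in positive characteristic]
It suffices to prove:
\begin{enumerate}[leftmargin=6ex]
\item[$(*)$] for each $N$ there are $d\ge1$, $e\ge Nd$, and a section $g$ of $A^d$ over $Y_{Ne}$ with $\nu(g)=e$.
\end{enumerate}
Indeed, given $a\ge b$, take $N\ge2p(a+r_0)$ and a power $q$ of $p$ with $2e\le q<2pe$. Let $\ell$ be the largest integer with $\ell e<(b+1)q$. Then $\ell e\ge(b+\frac12)q$ and $\ell d<q/2$, so~\ref{lm:frob} applies to $g^\ell$.

\smallskip\noindent\textit{Case 1: $\fD$ is a large divisor.}
Apply~\ref{lm:phi} with $C>4pN^2(1+\delta)$ and $k\gg0$. Locally $\varphi\equiv s\psi$ modulo $\cI^{Ck}$, where $s$ is an equation of $\fD$. By the Artin--Rees lemma, $\psi$ is a well-defined section of $A^k(-\fD)$ modulo $\cI^{\lceil Ck/2\rceil}$. By (F1), $\nu(s\psi)=\nu(\varphi)\le k\delta$.

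Choose $0\neq f\in R_m$ with $\nu(f)\ge2pNkm$, and a power $t$ of $p$ with
$$\frac{\nu(f)}{2pNk}<t\le\frac{\nu(f)}{2Nk}.$$
Then $t\ge m$. So $g:=(s\psi)^tf$ is a regular section of $A^{kt+m}$, well defined modulo $\cI^{t\lceil Ck/2\rceil}$. Its degree is at most $\nu(f)/N$, and its multiplicity $e$ lies between $\nu(f)$ and $(1+\delta)\nu(f)$. Since $tCk/2>Ne$, this gives $(*)$.

\smallskip\noindent\textit{Case 2: $\hX$ has enlargements of every level.}
Let $\fW,\cJ,m$ have level $M$. The bundle $\cO(1)\otimes A^{2m}$ is ample on $\Proj\gr_\cJ\cO_\fW$. By Fujita's vanishing theorem~\cite[1.4.35]{Laz}, $\cJ^i/\cJ^{i+1}\otimes A^d$ has no higher cohomology for $i\gg0$ and $d\ge2mi$. By Castelnuovo--Mumford regularity, it is globally generated for $d\ge2mi+n$. So for an integer $C\ge2$, $k\gg0$ and $d:=2Cmk$, the sheaf $\cJ^k/\cJ^{Ck}\otimes A^d$ is globally generated.

Let $e_0\ge Mm$ be the least multiplicity of $\cJ\cO_{\hX}$ at a point of $Y$, attained at $z$. It is finite because $\dim Z<n$. By (F2), for $C$ large we obtain a section $g$ of $A^d$ modulo $\cI^{\lfloor Cke_0/n\rfloor}$, with $\nu_z(g)=ke_0\le\nu(g)$. If $M\ge2C$, then $d\le ke_0$, and~\ref{lm:izumi} for $A$ gives $\nu(g)\le2C_1ke_0$. Also $\nu(g)/d\ge M/(2C)$. Taking first $C$ and then $M$ large yields $(*)$.
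\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:main}
In the situation~\ref{not}, conditions {\rm(i)--(iv)} of the Introduction are equivalent. When they hold, there are gaps at every point of $Y$, and each gap $b$ satisfies
$$[K(\hX):K(X)]\cdot\delta\le(b+1)^n.$$
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is~\ref{lm:liouville}. A finite dimensional space has only finitely many multiplicities at a point, so (ii) gives gaps everywhere, by~\ref{rk:gap}(i). The implication (iii)$\Rightarrow$(i) follows from~\ref{lm:large} and~\ref{prop:nogap}, and (iii)$\Rightarrow$(iv) follows from~\ref{prop:nogap}. If (ii) fails, then $\fD=0$ is large by~\ref{lm:large}, so (iv) fails by~\ref{prop:hull}.

Let $b$ be a gap at $y$, and suppose first $\operatorname{char}\kk=p>0$. We claim that $\nu(g)\le(b+1)m$ for all $m\ge1$ and $0\neq g\in H^0(\hX,A^m)$. Otherwise take a large power $q$ of $p$, and the largest $\ell$ with $\ell\nu(g)<(b+1)q$. Then $\ell(\nu(g)-m)>bq$, and~\ref{lm:frob} applied to $g^\ell$ shows that $b$ is not a gap. The claim gives $h^0(\hX,A^m)\le\binom{(b+1)m+n}{n}$. Comparing with \eqref{eq:degree} proves the bound.

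In characteristic zero we use Gieseker's theorem (cf.~\cite[\S4]{Gie}, \cite[Corollary 9.20]{Bad}): since $Y$ is G2, there is a finite cover $X'\to X$ of degree $[K(\hX):K(X)]$, with $X'$ integral, which is \'etale along a lift of $Y$. Spread out these data and the gap (cf.~\ref{rk:gap}(ii)), and take a general geometric fibre $(X_p,Y_p)$ of positive characteristic. There $K(X'_p)\subset K(\hX_p)$, so the bound follows from the previous case.
\end{proof}

As in~\cite[Theorem 2.7]{Hal}, Gieseker's result~\cite[Theorem 4.2]{Gie} now gives the following.

\begin{corollary}
In characteristic zero, each of the conditions {\rm(ii)--(iv)} implies the formal principle for $(X,Y)$, in the sense of~\cite[\S2.3]{Hal}.
\end{corollary}

\section{Applications and examples}

\subsection{Permanence properties}

\begin{corollary}\label{cor:finite}
\begin{enumerate}[label={\rm(\roman*)},leftmargin=6ex]
\item Let $Y$ be G2 in $X$. There is $a$ with the following property: if $(X',Y',A')$ is another triple as in~\ref{not} and $(Y_a,A|_{Y_a})\cong(Y'_a,A'|_{Y'_a})$, then $Y'$ is G2 in $X'$.
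\item Let $\mathcal X\to S$ be smooth and projective with geometrically connected fibres, $S$ integral and noetherian, and let $\mathcal Y\subsetneq\mathcal X$ be closed. If the geometric generic fibre of $\mathcal Y$ is connected and G2, then so are all geometric fibres over a dense open subset of $S$. In particular, the G2 property is preserved by reduction modulo almost all primes.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Choose $a$ such that a gap is visible on $Y_{a-1}$. Since $\Omega_X|_{Y_{a-1}}=\Omega_{Y_a}|_{Y_{a-1}}$, the pair $(Y_a,A|_{Y_a})$ determines $n$ and $L|_{Y_{a-1}}$. So $Y'$ has the same gap.

(ii) After a dominant base change of finite type, we may assume that a point with a gap extends to a section, and that the geometric fibres of $\mathcal Y$ are reduced and connected. Apply~\ref{rk:gap}(ii) and~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:lef}
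Let $S\subsetneq X$ be a connected lci subscheme of dimension at least two. Let $H$ be an effective divisor on $X$ which contains no component of $S$ and is ample on $S$. Then $S\cap H$ is G2 in $X$ if and only if $S$ is.
\end{corollary}

\begin{proof}
The thickenings $S_a$ defined by the powers of the ideal of $S$ are Cohen--Macaulay. By Serre duality, $H^i(S_a,L(-tH))=0$ for $i\le1$ and $t\gg0$. So $H^0(S_a,L)=H^0(S_a\cap tH,L)$, and $L$ has the same formal sections along $S$ and along $S\cap H$. The same argument with $\cO_X$ shows that $S\cap H$ is connected. Now use condition (ii).
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:sharp}
For $X=\PP^n$ and $A=\cO(1)$ we have $L=\cO(-1)$. If $\dim Y>0$, then $b=0$ is a gap, already on $Y_0$. The degree bound is then attained, and it gives the theorem of Hironaka--Matsumura that $K(\hX)=K(X)$.

The bundle $L$ cannot be replaced by $\omega_X\otimes A^{n-1}$. Take $X=\PP^{n-1}\times\PP^1$ with $n\ge2$, $A=\cO(1,1)$, and $Y=\PP^{n-1}\times\{0\}$. The normal bundle is trivial and $\omega_X\otimes A^{n-1}$ restricts to $\cO(-1)$ on $Y$, so it has no non-zero formal sections. But $H^0(\hX,\cO)=\kk[[t]]$, so $Y$ is not G2.
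\end{example}

\begin{example}\label{ex:curve}
Let $\operatorname{char}\kk=0$. Embed $S=\PP^1\times\PP^1$ as the zero section in the projective completion $X$ of the line bundle $\cO(1,-2)$. Since $H^0(S,L\otimes\cO(-a,2a))=0$ for $a\gg0$, the surface $S$ is G2. By~\ref{cor:lef}, so is the diagonal $Y\subset S$.

The normal bundle of $Y\cong\PP^1$ in $X$ is $\cO(2)\oplus\cO(-1)$. The zero section of this bundle carries an infinite dimensional space of formal functions, so it is not G2 in the projective completion. Thus the normal bundle does not determine the G2 property.

Moreover, let $X'\to X$ be a projective birational morphism with $X'$ smooth, and $Z\subset X'$ a non-empty lci subscheme whose support maps into $Y$. We claim that the normal bundle of $Z$ is not $(\dim Z-1)$-ample. Let $E$ be the exceptional divisor of the normalized blow-up of $Z$, and $\tilde S$ the pull-back of $S$. Let $t>0$ be maximal with $\tilde S\ge tE$. Some component $E_1$ of $E$ is not contained in $\tilde S-tE$. On it,
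$$-tE|_{E_1}=(\tilde S-tE)|_{E_1}+(-\tilde S)|_{E_1}.$$
The first term is effective, and the second is nef because $S\cdot Y=-1$. Since $E_1$ is finite over a component of the projectivized normal bundle, the conormal bundle is pseudo-effective on a component of $Z$. The claim follows from~\cite[Proposition 1.7]{Hal}.
\end{example}

\end{document}
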